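\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
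\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Spectral configurations under bounded perturbations]{Prescribed spectral configurations and Jordan structures under arbitrary bounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined spectral configuration of a closed operator consists of its semi-Fredholm set, the index on this set, and the Jordan structure at each of its points. For every bounded operator $K$ on a separable infinite-dimensional Hilbert space, we determine exactly which pairs of configurations belong to operators $A$ and $A+K$, and when $A$ can be taken bounded. If $K$ has finite rank, the only restrictions are Fredholm stability and the interlacing inequalities known for matrices. If $K$ is compact of infinite rank, only Fredholm stability remains. If $K$ is not a scalar plus a compact operator, there is no restriction at all. This extends a theorem of Hansmann and answers two questions raised by him. We also prescribe the configurations of $A+tK$ at finitely many values of $t$.
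\end{abstract}

\maketitle

\section{Introduction and main results}

For a complex square matrix $A$, let $m_1^A(\lambda)\ge m_2^A(\lambda)\ge\cdots$ be the sizes of its Jordan blocks at $\lambda$, followed by zeros. A matrix $B$ of the same size is similar to a perturbation of $A$ of rank at most $r$ if and only if
\begin{equation}\label{eq:interlace}
m^A_{j+r}\le m^B_j\quad\text{and}\quad m^B_{j+r}\le m^A_j,\qquad j\in\mathbb N,
\end{equation}
at every point. This is due to Thompson~\cite{Th80} for $r=1$, and to Silva~\cite{Si} and Zaballa~\cite{Za} in general.

In infinite dimensions, Hansmann~\cite{Ha} recently showed that spectra can be assigned even if the perturbation is fixed beforehand. Given $K\neq0$ of finite rank, he constructs $A$ such that $A$ and $A+K$ have any prescribed Fredholm sets, indices, spectra and algebraic multiplicities compatible with Fredholm stability. He leaves open whether $K$ may be a compact operator of infinite rank, and to what extent Jordan structures can be prescribed. Infinite indices are also excluded there. Here we solve the problem for every bounded $K$, with Jordan structures and infinite indices included.

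\medskip
\noindent\textbf{Refined configurations and the main result.}
Let $A$ be a densely defined closed operator on a separable infinite-dimensional Hilbert space $\cH$, and let $\Phi_\pm(A)$ be the open set of all $\lambda$ for which $\lambda-A$ is semi-Fredholm. On this set the index $\kappa(\lambda)=\ind(\lambda-A)\in\mathbb Z\cup\{\pm\infty\}$ is locally constant. At each of its points there are unique \emph{partial multiplicities} $m_1(\lambda)\ge m_2(\lambda)\ge\cdots$ in $\mathbb N_0\cup\{\infty\}$, only finitely many of them nonzero, such that for all $k\in\mathbb N$
\begin{equation}\label{eq:mult}
\begin{aligned}
\dim\ker(\lambda-A)^k&=k\max\{\kappa(\lambda),0\}+\textstyle\sum_j\min\{k,m_j(\lambda)\},\\
\dim\ker(\overline\lambda-A^*)^k&=k\max\{-\kappa(\lambda),0\}+\textstyle\sum_j\min\{k,m_j(\lambda)\};
\end{aligned}
\end{equation}
see Appendix~\ref{app}. At a discrete eigenvalue, the nonzero $m_j(\lambda)$ are the sizes of the Jordan blocks.

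\begin{definition}
\begin{enumerate}
\item An \emph{order function} on an open set $\Omega$ is a map $\Omega\to\mathbb N_0\cup\{\infty\}$ which, on each component, is either identically $\infty$, or finite with locally finite support. A sequence of order functions is \emph{locally finite} if on each compact subset of $\Omega$ all but finitely many of them vanish.
\item A \emph{refined spectral configuration}, or briefly a \emph{configuration}, is a triple $\cC=(\Omega,\kappa,m)$, where $\Omega\subseteq\CC$ is open, $\kappa:\Omega\to\mathbb Z\cup\{\pm\infty\}$ is locally constant, and $m=(m_j)_{j\in\mathbb N}$ is a nonincreasing, locally finite sequence of order functions on $\Omega$.
\item We call $\cC$ \emph{bounded} if $\Omega\ne\CC$ and the set
\[
\sigma(\cC):=(\CC\setminus\Omega)\cup\{\kappa\ne0\}\cup\{m_1\ne0\}
\]
is bounded.
\end{enumerate}
\end{definition}

For every $A$, the triple $\cC(A):=(\Phi_\pm(A),\kappa,m)$ is a configuration by Lemma~\ref{lem:smith}, and $\sigma(\cC(A))=\sigma(A)$. If $A$ is bounded, then so is $\cC(A)$. Indeed, $\Phi_\pm(A)=\CC$ would force the index to vanish and the essential spectrum to be empty.

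We call a bounded operator \emph{thin} if it is the sum of a scalar and a compact operator. A pair $(\cC_A,\cC_B)$ is \emph{$K$-realizable} if some densely defined closed operator $A$ satisfies $\cC(A)=\cC_A$ and $\cC(A+K)=\cC_B$.

\begin{theorem}\label{thm:main}
Let $K\in\cB(\cH)$, and let $\cC_A=(\Omega_A,\kappa_A,m^A)$ and $\cC_B=(\Omega_B,\kappa_B,m^B)$ be configurations.
\begin{enumerate}
\item If $K$ has finite rank $r\ge0$, the pair is $K$-realizable if and only if $\Omega_A=\Omega_B$, $\kappa_A=\kappa_B$, and \eqref{eq:interlace} holds on $\Omega_A$.
\item If $K$ is compact of infinite rank, the pair is $K$-realizable if and only if $\Omega_A=\Omega_B$ and $\kappa_A=\kappa_B$.
\item If $K$ is not thin, the pair is always $K$-realizable.
\end{enumerate}
In each case, a $K$-realizable pair can be realized with $A\in\cB(\cH)$ if and only if both configurations are bounded.
\end{theorem}

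This settles every bounded $K$. If $K=\mu I+K_0$ with $K_0$ compact, one translates $\cC_B$ by $-\mu$ and applies (i) or (ii) to $K_0$.

\begin{remark}
The configurations of \cite{Ha} are obtained by taking $\kappa$ finite and $m_2=0$. One lets $m_1$ be $\infty$ on the components that are to lie in the spectrum, and the prescribed algebraic multiplicity elsewhere. Then \eqref{eq:interlace} holds for all $r\ge1$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~1.3, Corollaries~1.5 and~1.6]{Ha} and extends them to all compact $K\ne0$.
\end{remark}

Our construction also controls more than two operators on the line $A+tK$.

\begin{theorem}\label{thm:several}
Let $K\in\cB(\cH)$, let $n\ge1$, let $t_0,\dots,t_n\in\CC$ be distinct, and let $\cC_i=(\Omega_i,\kappa_i,m^i)$, $0\le i\le n$, be configurations. In each of the following cases there is a densely defined closed operator $A$ with $\cC(A+t_iK)=\cC_i$ for all $i$.
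\begin{enumerate}
\item $K$ has finite rank $r\ge n$, the pairs $(\Omega_i,\kappa_i)$ coincide, and $m^i_2=0$ for all $i$.
\item $K$ is compact of infinite rank and the pairs $(\Omega_i,\kappa_i)$ coincide.
\item $K$ is not thin.
\end{enumerate}
The assertion in \textup{(i)} fails for every $K$ of rank $r<n$.
\end{theorem}

Thus a perturbation of rank $r$ allows exactly $r+1$ configurations in the sense of \cite{Ha} to be prescribed independently.

\medskip
\noindent\textbf{Scope and limitations.}
Here are two special cases of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Let $K\ne0$ be compact, and let $\lambda_k\to0$ be distinct nonzero numbers. There is a bounded quasinilpotent $A$ with $\sigma(A+K)=\{0,\lambda_1,\lambda_2,\dots\}$. At each $\lambda_k$ one may prescribe any nonempty finite list of at most $\operatorname{rank}K$ Jordan blocks. The choice $\lambda_k=1/\log(k+1)$ shows that no such $K$ admits a Lieb--Thirring-type bound on the distances of the eigenvalues to $\sigma(A)$ that is valid for all $A$. For rank one, compare \cite[Corollary~3.5]{Ha}.
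\item Let $K$ be an orthogonal projection of infinite rank and corank. Then any two closed subsets of $\CC$ are the spectra of some $A$ and of $A+K$.
\end{enumerate}
Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:several} is not a complete classification. For $n\ge2$ we do not decide when $A$ can be bounded, nor which Jordan structures with several blocks occur if $K$ has finite rank.

\medskip
\noindent\textbf{The idea of proof.}
We follow \cite{Ha} in encoding the spectral data by holomorphic functions, linearizing these functions, and adding an operator that carries the index. To see Jordan structures, we use operator-valued functions in place of perturbation determinants. This gives a model pair $A_0$, $A_0+L$. In the compact case, $L$ has rank at most $r$ or singular values that decay as fast as we wish.

The main difference lies in the passage from $L$ to $K$. In \cite{Ha} it rests on the fact that rank-one operators of equal trace are similar. Here we only place $L$ in a corner of an operator matrix similar to $K$, and then choose the rest of $A$ so that the other three entries have no spectral effect. For closed operators this can be done for all coupling constants at once (Proposition~\ref{prop:transfer}).

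\medskip
\noindent\textbf{Related spectral problems.}
The realization problem for one bounded operator is classical; see Conway~\cite{Co}. Herrero, Taylor and Wang~\cite{HTW} study how the point spectrum changes when the operator is fixed and the compact perturbation varies. The necessity of \eqref{eq:interlace} in infinite dimensions is due to Behrndt, Leben, Mart\'inez Per\'ia and Trunk~\cite{BLMT}. The special role of thin operators goes back to Brown and Pearcy~\cite{BP}. Fong and Sourour~\cite{FS} proved that compact operators and operators that are not thin are sums of two quasinilpotent operators. This is the bounded case of Theorem~\ref{thm:main} with both spectra equal to $\{0\}$. We use it, and we include a short proof.

\medskip
\noindent\textbf{Contents of the paper.}
Section~\ref{sec:real} treats linearization, and Section~\ref{sec:transfer} the passage to a given $K$. Section~\ref{sec:proof} constructs the models and proves both theorems. Appendix~\ref{app} supplies the facts on partial multiplicities.

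\medskip
\noindent\textbf{A word on notation.}
Hilbert spaces are complex and separable, inner products are linear in the first variable, and closed operators are densely defined. We regard $\lambda-A$ as an entire function with values in $\cB(\cD(A),\cH)$, using the graph norm on $\cD(A)$. The order of vanishing of a holomorphic function $q$ is $\ord q$, with $\ord 0=\infty$, and we put $z^\infty:=0$.

\section{The operator-valued resolvent realization}\label{sec:real}

For holomorphic operator functions on an open set, we write $Q_1\sim Q_2$ if
\[
Q_1\oplus I=E_1(Q_2\oplus I)E_2
\]
with identity operators on suitable Hilbert spaces and invertible holomorphic $E_1,E_2$. This is equivalence after extension, see \cite{GKL}. It preserves invertibility, the semi-Fredholm property, the index and, by Lemma~\ref{lem:smith}, the partial multiplicities. Block elimination gives the Schur complement rule
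\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\sim a-bd^{-1}c\qquad\text{where $d$ is invertible}.
\]
Let $T$ be closed and $X,Y$ bounded. Taking both Schur complements of $\left(\begin{smallmatrix}\lambda-T&X\\Y&I\end{smallmatrix}\right)$, we get
\begin{equation}\label{eq:schur}
\lambda-T-XY\sim I-Y(\lambda-T)^{-1}X\qquad\text{on }\rho(T).
\end{equation}

The next result is an operator-valued variant of \cite[Theorem~2.3]{Ha}. Its bounded part belongs to classical realization theory \cite{BGK,dB,Mi}. The weighted spaces come from \cite{dB,Mi}, and the dilation below imitates Sch\"affer's matrix for the unitary dilation.

\begin{proposition}\label{prop:real}
Let $\Omega\subseteq\CC$ be open and nonempty, and let $G:\Omega\to\cB(\cF,\cE)$ be holomorphic. There are a closed operator $T$ on a Hilbert space $\cG$, $X\in\cB(\cF,\cG)$ and $Y\in\cB(\cG,\cE)$ such that $\Omega\subseteq\rho(T)$ and
\[
G(\lambda)=Y(\lambda-T)^{-1}X,\qquad\lambda\in\Omega.
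\]
If $\CC\setminus\Omega$ is compact and $G(\lambda)\to0$ as $\lambda\to\infty$, then $T$ can be chosen bounded, and then $YX=\lim_{\lambda\to\infty}\lambda G(\lambda)$.
\end{proposition}

\begin{proof}
We begin with the bounded case. On $\hO=\Omega\cup\{\infty\}$, let $\mu$ be the finite measure with density $(1+\|G\|^2)^{-1}$ with respect to spherical area. Let $\cG$ consist of the holomorphic $f:\hO\to\cE$ in $L^2(\mu;\cE)$ with $f(\infty)=0$. The density is continuous and positive, so by the submean inequality norm convergence implies locally uniform convergence on $\hO$. Hence $\cG$ is a Hilbert space. For $\lambda\in\Omega$ put
\[
Xe=G(\cdot)e,\quad Yf=\lim_{z\to\infty}zf(z),\quad Tf=zf-Yf,\quad D_\lambda f=\frac{f-f(\lambda)}{z-\lambda}.
\]
The operator $X$ is bounded by the choice of $\mu$, and $Y$ by Cauchy's estimate at $\infty$. The functions $Tf$ and $D_\lambda f$ are holomorphic on $\hO$, vanish at $\infty$, and are pointwise bounded by a multiple of $1+\|f(z)\|$. So $T$ and $D_\lambda$ map $\cG$ into itself, and they are bounded by the closed graph theorem. From $YD_\lambda f=-f(\lambda)$ and $((\lambda-T)f)(\lambda)=Yf$ we obtain $(\lambda-T)^{-1}=-D_\lambda$. Thus $Y(\lambda-T)^{-1}X=G(\lambda)$, and the Neumann series gives the formula for $YX$.

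In the general case we may assume $0\in\Omega$. The set $\Omega'=\{1/\lambda:\lambda\in\Omega\setminus\{0\}\}$ has compact complement. The first part gives bounded $S,X,Y$ with
\[
Y(\zeta-S)^{-1}X=-\zeta^{-2}G(1/\zeta)\quad(\zeta\in\Omega'),\qquad YX=0.
\]
If $S$ acts on $\cG_0$, define $\widetilde S$ on $\cG=\ell^2(\mathbb Z;\cG_0)$ by
\[
(\widetilde Sf)_0=Sf_0+f_{-1},\qquad(\widetilde Sf)_k=2^{-|k|}f_{k-1}\quad(k\ne0).
\]
This operator is injective, and its range contains all finitely supported sequences. With respect to the coordinates $k<0$, $k=0$, $k>0$ it is block triangular. The central diagonal block is $S$, and the other two are quasinilpotent weighted shifts. Hence $\Omega'\subseteq\rho(\widetilde S)$, and the central block of $(\zeta-\widetilde S)^{-1}$ is $(\zeta-S)^{-1}$.

Let $T=\widetilde S^{-1}$, and let $X,Y$ act through the coordinate $0$. Then $T$ is densely defined and closed, $0\in\rho(T)$, and for $\lambda=1/\zeta\in\Omega\setminus\{0\}$ the identity $\lambda-T=-\lambda(\zeta-\widetilde S)T$ gives
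\[
(\lambda-T)^{-1}=\zeta-\zeta^2(\zeta-\widetilde S)^{-1}.
\]
So $Y(\lambda-T)^{-1}X=G(\lambda)$ for $\lambda\ne0$, and by continuity also for $\lambda=0$.
\end{proof}

We now place finitely many operator functions on one line of operators, keeping track of the size of the direction.

\begin{proposition}\label{prop:line}
Let $\Omega\subseteq\CC$ be open and nonempty, let $0=t_0,t_1,\dots,t_n$ be distinct, and let $\Delta\in\cB(\cE)$. Let $Q_0,H_1,\dots,H_n:\Omega\to\cB(\cE)$ be holomorphic, and put
\begin{equation}\label{eq:Qi}
Q_i=Q_0+H_i\Delta^n,\qquad i=1,\dots,n.
\end{equation}
Then there are a closed operator $A_1$ and an operator $L_1=X\Delta^{\oplus n}Y$, with $X,Y$ bounded, such that
\[
\lambda-A_1-t_iL_1\sim Q_i\quad\text{on }\Omega,\qquad i=0,\dots,n.
\]
If $n=1$, $\CC\setminus\Omega$ is compact, and $Q_0\to I$, $H_1\to0$ at $\infty$, then $A_1$ can be chosen bounded.
\end{proposition}

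\begin{proof}
Lagrange interpolation gives linear combinations $P_1,\dots,P_n$ of the $H_i$ with $\sum_{k=1}^nt_i^kP_k=H_i$ for $i\ge1$. On $\cE^n$ put
\[
C=\diag(Q_0,I,\dots,I),\qquad
U=\begin{pmatrix}P_1\Delta^{n-1}&P_2\Delta^{n-2}&\cdots&P_n\\-I&0&&\\&\ddots&\ddots&\\&&-I&0\end{pmatrix}.
\]
The lower right $(n-1)\times(n-1)$ block of $C+tU\Delta^{\oplus n}$ is triangular with identity diagonal. The last $n-1$ rows annihilate $(x_1,\dots,x_n)$ exactly when $x_k=(t\Delta)^{k-1}x_1$. The Schur complement is therefore $Q_0+\sum_kt^kP_k\Delta^n$, which equals $Q_i$ at $t=t_i$.

Apply Proposition~\ref{prop:real} to the row $G=(I-C,\,-U)$, and write the result as $G=Y(\lambda-T)^{-1}(X_0,\,X)$. For $A_1=T+X_0Y$ and $L_1=X\Delta^{\oplus n}Y$, formula \eqref{eq:schur} gives
\[
\lambda-A_1-tL_1\sim I-Y(\lambda-T)^{-1}(X_0+tX\Delta^{\oplus n})=C+tU\Delta^{\oplus n}.
\]
Under the last hypothesis $G=(I-Q_0,\,-H_1/t_1)$ vanishes at $\infty$, so $T$ can be taken bounded.
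\end{proof}

\section{The passage to a prescribed perturbation}\label{sec:transfer}

We first find vectors on which the forms $\ip vw$ and $\ip{Kv}w$ can be controlled separately.

\begin{lemma}\label{lem:vectors}
Let $K\in\cB(\cH)$ be compact of infinite rank, or not thin. There is a constant $c$ such that every closed subspace $M$ of finite codimension contains vectors $v,w,v',w'$ of norm at most $c$ with
\begin{align}
\ip vw&=1,&\ip{Kv}w&=0,\label{eq:first}\\
\ip{v'}{w'}&=0,&\ip{Kv'}{w'}&>0.\label{eq:second}
\end{align}
If $K$ is not thin, we can have $\ip{Kv'}{w'}=1$.
\end{lemma}

\begin{proof}
Let $K_M$ be the compression of $K$ to $M$.

Suppose that $K$ is compact of infinite rank. Then $K_M$ is compact and nonzero, so it is not scalar. Choose a unit vector $v'\in M$ with $K_Mv'\notin\CC v'$, and let $w'$ be the normalized component of $K_Mv'$ orthogonal to $v'$. This gives \eqref{eq:second}. Next, let $(e_k)$ be orthonormal in $M$ and put $v_k=v'+e_k$. Then $K_Mv_k\to K_Mv'\ne0$. The component $w_k$ of $e_k$ orthogonal to $K_Mv_k$ therefore satisfies $w_k-e_k\to0$. So $\ip{Kv_k}{w_k}=0$ and $\ip{v_k}{w_k}\to1$. Rescaling $w_k$ for large $k$ gives \eqref{eq:first} with $c=2$.

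Suppose that $K$ is not thin, and let $\eta>0$ be its distance from the closed space of thin operators. Then $\|K_M-\mu\|\ge\eta$ for all $\mu\in\CC$. Let $s$ be the supremum of $|\ip{Kx}y|$ over orthonormal pairs $x,y\in M$. For such pairs, expanding $\ip{K(x+y)}{x-y}$ shows $|\ip{Kx}x-\ip{Ky}y|\le4s$. For arbitrary unit vectors $x,y\in M$ the bound is $8s$, by comparison with a third one orthogonal to both. Also $\|K_Mx-\ip{Kx}xx\|\le s$. Hence $\eta\le\|K_M-\ip{Ky}y\|\le9s$, and some orthonormal pair has $|\ip{Kx}y|\ge\eta/10$. Take $v=v'=x$, let $w'$ be the multiple of $y$ with $\ip{Kx}{w'}=1$, and put $w=x-\overline{\ip{Kx}x}\,w'$.
\end{proof}

\begin{definition}
We say that $K\in\cB(\cH)$ \emph{dominates} $L\in\cB(\cG)$ if there are bounded operators $V:\ell^2\oplus\cG\to\cH$ and $W:\cH\to\ell^2\oplus\cG$ with
\[
WV=I\oplus0,\qquad WKV=0\oplus L.
\]
\end{definition}

In that case $K$ also dominates every operator $XLY$ with bounded $X,Y$: use $V(I\oplus Y)$ and $(I\oplus X)W$.

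\begin{lemma}\label{lem:dominate}
Let $K\in\cB(\cH)$.
\begin{enumerate}
\item If $K$ has finite rank $r$, it dominates every bounded operator of rank at most $r$.
\item If $K$ is compact of infinite rank and $n\in\mathbb N$, there are positive $\delta_j\to0$ such that $K$ dominates $\diag(\delta_j)^{\oplus n}$.
\item If $K$ is not thin, it dominates every bounded operator.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $K=K_0\oplus0\oplus0$ on $\cH=\cH_0\oplus\ell^2\oplus\CC^r$, where $\cH_0=\Ran K+\Ran K^*$. Choose $V_0,W_0$ with $W_0K_0V_0=I_{\CC^r}$. The maps
\[
V(x,e)=(V_0e,x,e),\qquad W(h,x,e)=(x,W_0h-W_0V_0e)
\]
show that $K$ dominates $I_{\CC^r}$, through which every operator of rank at most $r$ factors.

(ii), (iii) Use Lemma~\ref{lem:vectors} to choose pairs $(v_k,w_k)$ satisfying \eqref{eq:first} for odd $k$ and \eqref{eq:second} for even $k$. Take both vectors orthogonal to all $v_i,w_i,Kv_i,K^*w_i$ with $i<k$. The sequences $(v_k)$ and $(w_k)$ are orthogonal and bounded. So $Ve_k=v_k$ and $Wh=(\ip h{w_k})_k$ define bounded operators, and $WV$ and $WKV$ are diagonal. Separating odd and even coordinates, we see that $K$ dominates $\diag(d_l)$, where $d_l=\ip{Kv_{2l}}{w_{2l}}>0$.

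In case (iii) we can have $d_l=1$ for all $l$, and every operator factors through $I_{\ell^2}$. In case (ii) put $\delta_j=\min\{1/j,d_{(j-1)n+1},\dots,d_{jn}\}$. Then $\diag(\delta_j)^{\oplus n}$ factors through $\diag(d_l)$.
\end{proof}

For operators that are not thin, the next lemma is essentially known from Brown--Pearcy~\cite{BP} and Anderson--Stampfli~\cite{AS}.

\begin{lemma}\label{lem:corner}
If $K$ dominates $L\in\cB(\cG)$, then $K$ is similar to an operator
\begin{equation}\label{eq:block}
\begin{pmatrix}L&K_{12}\\K_{21}&K_{22}\end{pmatrix}\quad\text{on }\cG\oplus\cN,\qquad\dim\ker K_{12}=\dim\ker K_{21}^*=\infty.
\end{equation}
If $K$ is not thin, we can arrange that $K_{22}$ is not thin.
\end{lemma}

\begin{proof}
Let $L'=0$ on $\ell^2$ if $K$ is thin. Otherwise let $L'\in\cB(\ell^2)$ be any operator that is not thin. Then $K$ dominates $L\oplus L'$ on $\cG'=\cG\oplus\ell^2$. Identify the space $\ell^2$ in the definition of domination with $\cG'$. Put $V'g=V(g,g)$, and let $W'h$ be the sum of the two components of $Wh$. Then $W'V'=I$ and $W'KV'=L\oplus L'$. The isomorphism $(g,h)\mapsto V'g+h$ from $\cG'\oplus\ker W'$ onto $\cH$ therefore turns $K$ into
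\[
\begin{pmatrix}L&0&*\\0&L'&*\\ *&*&*\end{pmatrix}.
\]
Take $\cN=\ell^2\oplus\ker W'$. Both kernels contain $\ell^2$, and $L'$ is a compression of $K_{22}$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that $K$ dominates $L\in\cB(\cG)$, and let $A_0$ be closed on $\cG$. Then there is a closed operator $A$ on $\cH$ such that, for every $t\in\CC$,
\[
\lambda-A-tK\sim\lambda-A_0-tL\qquad\text{on }\CC.
\]
\end{proposition}

\begin{proof}
We may assume that $K$ has the form \eqref{eq:block}. We construct orthonormal bases $(x_k)_{k\in\mathbb Z}$ and $(y_k)_{k\in\mathbb Z}$ of $\cN$ such that
\begin{gather}
\ip{x_k}{y_l}=\ip{K_{22}x_k}{y_l}=0\qquad(l\le k),\label{eq:tri}\\
K_{12}x_k=0\quad(k>0),\qquad K_{21}^*y_k=0\quad(k\le0).\label{eq:ker}
\end{gather}
Fix an orthonormal basis $(f_p)_{p\ge0}$ of $\cN$, and treat the indices in the order $0,1,-1,2,-2,\dots$.

If $k\le0$, first choose a unit vector $x_k$, orthogonal to the earlier $x_i$, so that $f_{|k|}$ lies in the span of the $x_i$ now available. Then choose a unit vector $y_k\in\ker K_{21}^*$ orthogonal to the earlier $y_i$ and to all available $x_i$ and $K_{22}x_i$, including $i=k$.

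If $k>0$, first choose a unit vector $y_k$, orthogonal to the earlier $y_i$, so that $f_{k-1}$ lies in the span of the available $y_i$. Then choose a unit vector $x_k\in\ker K_{12}$ orthogonal to the earlier $x_i$ and to all available $y_i$ and $K_{22}^*y_i$.

The second choice in each step imposes finitely many conditions in an infinite-dimensional space, so it is possible. The new index is the smallest so far in the first case and the largest so far in the second. Hence \eqref{eq:tri} is maintained. Both systems are complete, since their spans contain every $f_p$.

Put $Z_k=2^{-|k|}\ip{\cdot}{y_k}x_k$ and $Z=\sum_kZ_k$. Then $Z$ is injective with dense range, so $N=Z^{-1}$ is densely defined and closed. Let $S=\lambda-tK_{22}$. By \eqref{eq:tri}, $Z_lSZ_k=0$ for $l\le k$. Since $\sum_k\|Z_k\|=3$, we get
\[
Z(SZ)^p=\sum_{l_0<\dots<l_p}Z_{l_p}S\cdots SZ_{l_0},\qquad\|Z(SZ)^p\|\le\frac{3^{p+1}\|S\|^p}{(p+1)!}.
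\]
Thus $SZ$ is quasinilpotent, and $S-N=-(I-SZ)N$ has the bounded inverse $-\sum_{p\ge0}Z(SZ)^p$. Every product in the displayed sum has $l_0\le0$ or $l_p>0$. So \eqref{eq:ker} gives $K_{12}(S-N)^{-1}K_{21}=0$. For $A=A_0\oplus N$, the Schur complement of $S-N$ in $\lambda-A-tK$ is therefore exactly $\lambda-A_0-tL$.
\end{proof}

The operator $N$ above is unbounded. Its bounded substitute is the following theorem of Fong and Sourour~\cite{FS}, which we derive from the preceding results.

\begin{lemma}\label{lem:FS}
If $K\in\cB(\cH)$ is compact or not thin, there is $N\in\cB(\cH)$ such that $N$ and $N+K$ are quasinilpotent.
\end{lemma}

\begin{proof}
Suppose first that $K$ is similar to $K'\oplus0_{\ell^2}$ for some $K'$. This includes all $K$ of finite rank. Apply Proposition~\ref{prop:real} on $\CC\setminus\{0\}$ to
\[
G(\lambda)=\int_0^{1/\lambda}e^{-sK'}\,ds.
\]
The resulting $T$ is bounded and quasinilpotent, and $YX=I$. Since $I-G(\lambda)K'=e^{-K'/\lambda}$ is invertible, \eqref{eq:schur} shows that $T+XK'Y$ is quasinilpotent. Since $YX=I$, the operator $XK'Y$ is similar to $K'\oplus0_{\ker Y}$. So $XK'Y\oplus0_{\ell^2}$ is similar to $K$, and this similarity carries $T\oplus0$ to a suitable $N$.

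If $K$ has infinite rank, choose bounded sequences $(v_k),(w_k)$ satisfying \eqref{eq:first} such that the spaces $E_k=\operatorname{span}\{v_k,w_k,Kv_k,K^*w_k\}$ are mutually orthogonal. For this it suffices to take $v_k,w_k$ orthogonal to $E_i+KE_i+K^*E_i$ for $i<k$. Let $P$ be the orthogonal projection onto $\bigoplus_{k\text{ even}}E_k$, and define bounded idempotents
\[
J_1=\sum_{k\text{ odd}}\ip\cdot{w_k}v_k,\quad J_2=\sum_{k\text{ even}}\ip\cdot{w_k}v_k,\quad\Pi_1=J_1+P-J_2,\quad\Pi_2=I-\Pi_1.
\]
Then $\Pi_jJ_j=J_j\Pi_j=J_j$. Since $Kv_k,K^*w_k\in E_k$ and $\ip{Kv_k}{w_k}=0$, we also have $\Pi_jKJ_j=J_jK\Pi_j=0$. Write $K=(K_{ij})$ with respect to $\Ran\Pi_1\dotplus\Ran\Pi_2$. Each $K_{jj}$ is annihilated on both sides by an idempotent of infinite rank. So the first case applies to it and yields an operator $N_j$. Now
\[
N=\begin{pmatrix}N_1&-K_{12}\\0&N_2\end{pmatrix}\quad\text{and}\quad N+K=\begin{pmatrix}N_1+K_{11}&0\\K_{21}&N_2+K_{22}\end{pmatrix}
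\]
are quasinilpotent.
\end{proof}

\begin{proposition}\label{prop:btransfer}
Let $K$ be compact or not thin, and suppose that $K$ dominates $L\in\cB(\cG)$, where $\dim\cG=\infty$. For every $A_0\in\cB(\cG)$ there is $A\in\cB(\cH)$ with $\cC(A)=\cC(A_0)$ and $\cC(A+K)=\cC(A_0+L)$.
\end{proposition}

\begin{proof}
Take $K$ in the form provided by Lemma~\ref{lem:corner}. Choose $a\notin\Phi_\pm(A_0)$ and $b\notin\Phi_\pm(A_0+L)$. If $K$ is compact, so is $L$, and we choose $a=b$. Then $K_{22}+a-b$ is compact or not thin. By Lemma~\ref{lem:FS} and a translation, there is $N\in\cB(\cN)$ with $\sigma(N)=\{a\}$ and $\sigma(N+K_{22})=\{b\}$. Put
\[
A=\begin{pmatrix}A_0&-K_{12}\\0&N\end{pmatrix},\qquad\text{so that}\qquad A+K=\begin{pmatrix}A_0+L&0\\K_{21}&N+K_{22}\end{pmatrix}.
\]
On $\CC\setminus\{a\}$ we have $\lambda-A\sim\lambda-A_0$. If $a-A$ had closed range and finite-dimensional kernel, so would its restriction $a-A_0$. If its range had finite codimension, so would that of $a-N$, and then $\Phi_\pm(N)=\CC$. Both are impossible, so $a\notin\Phi_\pm(A)$ and $\cC(A)=\cC(A_0)$. The same argument applies to $A+K$ at $b$, with the roles of the diagonal entries exchanged.
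\end{proof}

\section{Proof of the main results}\label{sec:proof}

We start with the index. The construction is that of \cite[Lemma~2.2, Proposition~3.1]{Ha}, except that we allow infinitely many copies of each building block.

\begin{lemma}\label{lem:index}
Let $(\Omega,\kappa,m)$ be a configuration. There is a closed operator $R$ with $\cC(R)=(\Omega,\kappa,0)$. It acts on an infinite-dimensional space if $\Omega\ne\CC$, and it is bounded if the configuration is bounded.
\end{lemma}

\begin{proof}
For a nonempty open $U\subseteq\CC$, let $\mathcal P$ consist of the holomorphic functions on $U$ that are bounded by a polynomial in $|z|$. Let $\mathcal K$ be its closure in $L^2(U,e^{-|z|^2})$, and let $M_U$ be the maximal operator of multiplication by $z$ in $\mathcal K$. Norm convergence implies locally uniform convergence, so $M_U$ is closed. Its domain contains $\mathcal P$.

For $\lambda\in U$, the difference quotient $D_\lambda$ is bounded on the holomorphic functions in this $L^2$-space, as in Proposition~\ref{prop:real}. It preserves $\mathcal P$, hence $\mathcal K$. It follows that $-D_\lambda$ is a left inverse of $\lambda-M_U$, and that $\Ran(\lambda-M_U)=\{f\in\mathcal K:f(\lambda)=0\}$ has codimension one. For $\lambda\notin\overline U$, multiplication by $(\lambda-z)^{-1}$ preserves $\mathcal P$ and gives an inverse of $\lambda-M_U$ of norm at most $1/\dist(\lambda,U)$. If $U$ is bounded, then $\|M_U\|\le\sup_U|z|$.

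For a component $U$ of $\Omega$ with $\kappa|_U<0$, let $C_U$ be the direct sum of $-\kappa|_U$ copies of $M_U$. If $\kappa|_U>0$, let $C_U$ be the adjoint of the direct sum of $\kappa|_U$ copies of $M_{\{\overline z:z\in U\}}$. Let $N_F$ be a diagonal operator whose entries form a dense subset of $F=\CC\setminus\Omega$ and are each repeated infinitely often. It is omitted if $F=\emptyset$. Put $R=N_F\oplus\bigoplus_UC_U$.

For $\lambda\in F$, the summand $\lambda-N_F$ is not semi-Fredholm, so neither is $\lambda-R$. For $\lambda$ in a component $U$, the operator $\lambda-C_U$, if present, is one-sided invertible of index $\kappa(\lambda)$. All other summands have inverses of norm at most $1/\dist(\lambda,\CC\setminus U)$. So $\cC(R)=(\Omega,\kappa,0)$. For a bounded configuration, $F$ and all components used lie in one disc, and $R$ is bounded.
\end{proof}

Next we encode the partial multiplicities. In the next two statements $\hO$ is a nonempty proper open subset of the Riemann sphere. The first is the Weierstrass theorem with an additional estimate; compare \cite[Theorem~15.11]{Ru}.

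\begin{lemma}\label{lem:W}
Let $(\nu_j)$ be a locally finite sequence of order functions on $\hO$, and let $\varepsilon_j>0$. There are holomorphic functions $q_j$ on $\hO$ with $\ord q_j=\nu_j$ such that, on each compact set, $|q_j-1|\le\varepsilon_j$ for all large $j$. If $\infty\in\hO$ and all $\nu_j$ vanish there, we can also have $q_j(\infty)=1$.
\end{lemma}

\begin{proof}
We may assume that all $\nu_j$ are finite. Otherwise replace the value $\infty$ by $0$, and in the end set $q_j=0$ on the components concerned. On a compact set this affects only finitely many $j$.

The union $\{a_1,a_2,\dots\}$ of the supports is then locally finite. After a M\"obius transformation, which is not needed for the last assertion, $\infty$ lies in $\hO$ and differs from all $a_k$. Let $b_k\notin\hO$ be a point nearest to $a_k$, and put $u_k(\lambda)=(a_k-b_k)/(\lambda-b_k)$. If there are infinitely many $a_k$, then $a_k-b_k\to0$. So on each compact set $|u_k|\le1/2$ for all but finitely many $k$. The factors $E_p(u)=(1-u)\exp(u+\dots+u^p/p)$ satisfy $|E_p(u)-1|\le2^{-p}$ for $|u|\le1/2$. Choose $p_{jk}$ with $\sum_k\nu_j(a_k)2^{-p_{jk}}\le\log(1+\varepsilon_j)$, and put
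\[
q_j=\prod_kE_{p_{jk}}(u_k)^{\nu_j(a_k)}.
\]
The product converges locally uniformly, has the required zeros, and equals $1$ at $\infty$. On a given compact set, the finitely many exceptional $k$ have $\nu_j(a_k)=0$ for large $j$. For such $j$ we get $|q_j-1|\le\exp\bigl(\sum_k\nu_j(a_k)2^{-p_{jk}}\bigr)-1\le\varepsilon_j$.
\end{proof}

We say that a holomorphic operator function \emph{represents} $m$ if at each point $\lambda$ it is Fredholm of index zero with partial multiplicities $m_j(\lambda)$. For example,
\begin{equation}\label{eq:diag}
\diag(q_j)\ \text{represents }m\quad\text{if the $q_j$ are as in Lemma~\ref{lem:W}, with }\nu_j=m_j,\ \varepsilon_j\to0.
\end{equation}
Indeed, this function is locally bounded with holomorphic entries, hence holomorphic. Near any point, $\diag(q_j)_{j>p}$ is invertible for large $p$, and the remaining entries give the normal form of Lemma~\ref{lem:smith}.

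For finite rank we need a different model. It is an infinite, holomorphic version of the bordered matrices in the interlacing theory of S\'a~\cite{Sa} and Thompson~\cite{Th79,Th80}.

\begin{proposition}\label{prop:interlace}
Let $m^A,m^B$ be nonincreasing, locally finite sequences of order functions on $\hO$ that satisfy \eqref{eq:interlace} for some $r\in\mathbb N_0$. Then they are represented by functions $Q_A,Q_B:\hO\to\cB(\cE)$ such that
\[
Q_B-Q_A=(Q_B-Q_A)\Delta
\]
for a constant projection $\Delta$ of rank $r$. If $\infty\in\hO$ and $m^A,m^B$ vanish there, we can also have $Q_A(\infty)=Q_B(\infty)=I$.
\end{proposition}

\begin{proof}
For $r=0$ use \eqref{eq:diag}. For $r>1$, split the indices $j$ into residue classes modulo $r$. Within each class the two subsequences satisfy \eqref{eq:interlace} with $r=1$, and we take the direct sum of the $r$ resulting models. So let $r=1$.

Put $c_j=\min\{m_j^A,m_j^B\}$, and let $(a_j)$ stand for either $m^A$ or $m^B$. Then $a_j\ge c_j\ge a_{j+1}$. With the convention $\infty-\infty=0$, the sums
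\[
s_k=\sum_{j>k}(a_j-c_j),\qquad k\ge0,
\]
form a locally finite sequence of order functions, and so do the $c_j$. Lemma~\ref{lem:W} gives $\gamma_j$ and $u_k$, tending to $1$ locally uniformly, with $\ord\gamma_j=c_j$ and $\ord u_k=s_k$. On $\ell^2(\mathbb N_0)$ define the holomorphic function
\[
Q=\begin{pmatrix}u_0&&&\\2^{-1}u_1&\gamma_1&&\\2^{-2}u_2&&\gamma_2&\\\vdots&&&\ddots\end{pmatrix}.
\]
We use the same $\gamma_j$ for $m^A$ and $m^B$. The two resulting functions $Q_A,Q_B$ thus differ only in their first column. It remains to show that $Q$ represents $(a_j)$.

Fix a point with local coordinate $z$, and evaluate all order functions there. Choose $p$ with $a_{p+1}=0$. Then $\diag(\gamma_j)_{j>p}$ is invertible nearby, so $Q$ is equivalent to its upper left corner of size $p+1$. After scaling rows and columns by nonvanishing functions, this corner becomes
\[
M_p=\begin{pmatrix}z^{s_0}&&&\\z^{s_1}&z^{c_1}&&\\\vdots&&\ddots&\\z^{s_p}&&&z^{c_p}\end{pmatrix},\qquad s_k=a_{p+1}+\sum_{k<j\le p}(a_j-c_j).
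\]
We claim that $M_p\sim\diag(z^{a_1},\dots,z^{a_{p+1}})$ whenever $a_1\ge c_1\ge a_2\ge\dots\ge c_p\ge a_{p+1}\geq0$. This is clear if $p=0$ or $a_{p+1}=\infty$. Otherwise the lower left entry $z^{s_p}=z^{a_{p+1}}$ divides all entries. Use it to clear its column and then its row. In row $k<p$, the last column now has the entry $-z^{s_k'}$, where
\[
s_k'=s_k-s_p+c_p=a_p+\sum_{k<j\le p-1}(a_j-c_j).
\]
This identity also holds if $c_p=\infty$, since then $a_p=\infty$. Hence $M_p\sim M_{p-1}\oplus z^{a_{p+1}}$, and the claim follows by induction.

Under the last hypothesis we can have $u_k(\infty)=\gamma_j(\infty)=1$. Then $Q_A(\infty)=Q_B(\infty)$ is invertible, and we multiply both functions from the left by its inverse.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:several}]
\emph{Necessity.} Compact perturbations preserve the semi-Fredholm property and the index \cite[Theorem~IV.5.26]{Ka}, and bounded operators have bounded configurations. Let $K$ have finite rank $r$, and put $B=A+K$. By \cite[Theorem~2.2]{BLMT}, the dimensions of
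\[
\ker(\lambda-A)^k/\ker(\lambda-A)^{k-1}\quad\text{and}\quad\ker(\lambda-B)^k/\ker(\lambda-B)^{k-1},\qquad k\ge1,
\]
differ by at most $r$ when they are finite. If $\kappa(\lambda)\le0$, then by \eqref{eq:mult} they count the $j$ with $m_j^A(\lambda)\ge k$ and with $m_j^B(\lambda)\ge k$, respectively. So $m^A_{j+r}(\lambda)\ge k$ implies $m^B_j(\lambda)\ge k$, and likewise with $A$ and $B$ exchanged. This is \eqref{eq:interlace}. If $\kappa(\lambda)>0$, use the adjoints.

\smallskip
\emph{Sufficiency for compact $K$.} For Theorem~\ref{thm:main} put $n=1$, $t_0=0$, $t_1=1$, $\cC_0=\cC_A$ and $\cC_1=\cC_B$. For Theorem~\ref{thm:several} we may assume $t_0=0$, by absorbing $t_0K$ into $A$. The \emph{bounded case} means the situation of Theorem~\ref{thm:main} with two bounded configurations.

Let $(\Omega,\kappa)$ be the common data, and take $R$ from Lemma~\ref{lem:index}. If $\Omega=\emptyset$, a unitary copy of $R$ on $\cH$ serves as $A$. So let $\Omega\ne\emptyset$. In the bounded case put $\hO=\Omega\cup\{\infty\}$, and extend all $m^i_j$ by zero. Otherwise put $\hO=\Omega$. We choose functions $Q_i$ on $\hO$ that represent $m^i$ and satisfy \eqref{eq:Qi}, with $\Delta$ such that $K$ dominates $\Delta^{\oplus n}$.
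\begin{itemize}
\item In Theorem~\ref{thm:main}(i), take $Q_0,Q_1,\Delta$ from Proposition~\ref{prop:interlace}, and $H_1=Q_1-Q_0$. Lemma~\ref{lem:dominate}(i) gives the domination.
\item In Theorem~\ref{thm:several}(i), take $\cE=\CC$, $\Delta=1$, scalar functions $Q_i$ with $\ord Q_i=m^i_1$, and $H_i=Q_i-Q_0$. Lemma~\ref{lem:dominate}(i) applies because $n\le r$.
\item If $K$ has infinite rank, take $\Delta=\diag(\delta_j)$ from Lemma~\ref{lem:dominate}(ii). Let $Q_i=\diag(q^i_j)$ be as in \eqref{eq:diag}, with $\varepsilon_j=\delta_j^n$. Then
\[
H_i=\diag\bigl((q_j^i-q_j^0)/\delta_j^n\bigr)
\]
is locally bounded on $\hO$, hence holomorphic.
\end{itemize}
In the bounded case we can have $Q_0(\infty)=I$ and $H_1(\infty)=0$.

Take $A_1,L_1$ from Proposition~\ref{prop:line}, and put $A_0=R\oplus A_1$ and $L=0\oplus L_1$. Outside $\Omega$, the summand $\lambda-R$ prevents $\lambda-A_0-t_iL$ from being semi-Fredholm. On $\Omega$ we have $\lambda-A_0-t_iL\sim(\lambda-R)\oplus Q_i$. By Lemma~\ref{lem:smith}(iii), $\cC(A_0+t_iL)=\cC_i$. Since $L$ factors through $\Delta^{\oplus n}$, it is dominated by $K$. Proposition~\ref{prop:transfer} now gives the required $A$. In the bounded case $A_0$ is bounded and acts on an infinite-dimensional space, and we use Proposition~\ref{prop:btransfer} instead.

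\smallskip
\emph{Sufficiency if $K$ is not thin.} By the case $K=0$, there are closed operators $B_i$ on $\cH$ with $\cC(B_i)=\cC_i$. In the bounded case they can be taken bounded. Then we apply Lemma~\ref{lem:dominate}(iii) and Proposition~\ref{prop:btransfer} with $A_0=B_0$ and $L=B_1-B_0$.

In general, choose unitary maps $U_i$ from $\cH$ onto $\cD(B_i)$ with the graph norm. The functions $Q_i(\lambda)=(\lambda-B_i)U_i$ are entire with values in $\cB(\cH)$. Apply Proposition~\ref{prop:line} with $\Omega=\CC$ and $\Delta=I$, and then Lemma~\ref{lem:dominate}(iii) and Proposition~\ref{prop:transfer}. We obtain $A$ with $\lambda-A-t_iK\sim\lambda-B_i$ on all of $\CC$. In particular, $\cC(A+t_iK)=\cC_i$.

\smallskip
\emph{Sharpness in Theorem~\ref{thm:several}(i).} Let $r<n$. On $\Omega=\CC$ with $\kappa=0$, prescribe empty spectrum at $t_0$ and a simple eigenvalue $0$ at each of $t_1,\dots,t_n$. If $A$ realized these data, then
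\[
t\mapsto\det\bigl(I+(t-t_0)K(A+t_0K)^{-1}\bigr)
\]
would be a polynomial of degree at most $r$ with $n$ zeros and with value $1$ at $t_0$. This is impossible.
\end{proof}

\appendix
\section{Partial multiplicities}\label{app}

The following local Smith form is due to Gohberg and Sigal~\cite{GS} for Fredholm functions. We give the proof in order to cover infinite indices and closed operators.

\begin{lemma}\label{lem:smith}
Let $Q$ be a holomorphic operator function with $Q(\lambda_0)$ semi-Fredholm, and put $z=\lambda-\lambda_0$. Near $\lambda_0$,
\begin{equation}\label{eq:smith}
Q\sim J\oplus\diag(z^{m_1},\dots,z^{m_p}),\qquad\infty\ge m_1\ge\dots\ge m_p\ge0,
\end{equation}
where $J$ is constant and left or right invertible. The numbers $m_j$, followed by zeros, are the \emph{partial multiplicities} of $Q$ at $\lambda_0$. They have the following properties.
\begin{enumerate}
\item They are unique and invariant under $\sim$. For $Q=\lambda-A$ they are characterized by \eqref{eq:mult}.
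\item As functions on the semi-Fredholm set of $Q$, they form a locally finite sequence of order functions.
\item If $Q'(\lambda_0)$ is Fredholm of index zero, the list for $Q\oplus Q'$ is obtained by merging the lists for $Q$ and $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to $Q(\overline\lambda)^*$ if necessary, assume $\ind Q(\lambda_0)\le0$. The block of $Q$ from $(\ker Q(\lambda_0))^\perp$ to $\Ran Q(\lambda_0)$ is invertible near $\lambda_0$. Its Schur complement $Q_1$ has values in $\cB(\CC^p,\cF)$, where $p=\dim\ker Q(\lambda_0)\le\dim\cF$. We show by induction on $p$ that invertible holomorphic factors turn any such function into $\diag(z^{m_j})$ with zero rows appended. If $Q_1\equiv0$, take all $m_j=\infty$. Otherwise $Q_1=z^\nu Q_2$ with $Q_2(\lambda_0)\ne0$. Elimination with a nonzero entry as pivot turns $Q_2$ into $1\oplus Q_3$, and the induction hypothesis applies to $z^\nu Q_3$. This proves \eqref{eq:smith}.

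(i) Let $Q^{[k]}$ be multiplication by $Q$ on vector polynomials modulo $z^k$. The dimensions of $\ker Q^{[k]}$ and $(\Ran Q^{[k]})^\perp$ are invariant under $\sim$. By \eqref{eq:smith} they equal the two right-hand sides of \eqref{eq:mult}. One of these is finite for all $k$, and it determines the $m_j$. For $Q=\lambda-A$ and $S=\lambda_0-A$ we have
\[
Q^{[k]}(u_0,\dots,u_{k-1})=(Su_0,\,Su_1+u_0,\,\dots,\,Su_{k-1}+u_{k-2}).
\]
The kernel is parametrized by $u_{k-1}\in\ker S^k$. A vector $(v_0,\dots,v_{k-1})$ is orthogonal to the range exactly when $S^*v_i=-v_{i+1}$ for all $i$, with $v_k=0$. These vectors are parametrized by $v_0\in\ker(S^*)^k$.

(ii) By \eqref{eq:smith}, on one punctured neighborhood of $\lambda_0$ and for all $j$, we have $m_j(\lambda)=\infty$ if $m_j(\lambda_0)=\infty$, and $m_j(\lambda)=0$ otherwise. So $\{m_j=\infty\}$ is open and closed, and the assertion follows.

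(iii) The operator $J$ belonging to $Q'$ is invertible. So the direct sum of the two normal forms is again of the form \eqref{eq:smith}.
\end{proof}

\end{document}
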